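\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the isoperimetric function of radial log-convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnikov and Zhdanov proved by mass transportation that, for a radial
log-convex measure, centered balls minimize the surface measure up to the
factor $\sqrt{1+\pi^2}$. We give an elementary one-page proof, with the
smaller factor $3$, based on integration by parts and the Euclidean Sobolev
inequality. By a second, independent argument we remove the factor
altogether. This gives a short proof of Chambers' log-convex density theorem,
in which the analysis of the generating curve is reduced to one monotonicity
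formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $v\colon[0,\infty)\to\R$ be convex and nondecreasing. We work with the
measure
$$
\mu=\rho(r)\,dx,\qquad \rho=e^{v},\quad r=|x|,
$$
on $\R^d$. The surface measure of a Borel set $A$ with $\mu(A)<\infty$ is
$$
\mu^+(\partial A)=\liminf_{\varepsilon\to0+}
\frac{\mu(A^\varepsilon)-\mu(A)}{\varepsilon},\qquad
A^\varepsilon=\{x:\operatorname{dist}(x,A)<\varepsilon\}.
$$
Its infimum over the sets of a given measure is the isoperimetric function of
$\mu$. We write $\lambda$ for Lebesgue measure, $\mathcal H^{k}$ for Hausdorff
measure, $I_A$ for the indicator of $A$, and $B_R=\{|x|\le R\}$, where
$0<R<\infty$. By $v'$ we mean the right derivative, which is nonnegative and
nondecreasing.

Borell \cite{Bor} showed that the balls $B_R$ are isoperimetric when $v=r^2$.
Brakke conjectured the same for all smooth radial log-convex densities (see
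\cite{RCBM}). Kolesnikov and Zhdanov \cite{KZ} obtained two results in this
direction.
\begin{itemize}
\item[1)] For every $v$ as above and every Borel set with $\mu(A)=\mu(B_R)$,
\begin{equation}\label{kz}
\mu^+(\partial A)\ge\frac1{\sqrt{1+\pi^2}}\,\mu^+(\partial B_R)
\end{equation}
(\cite[Theorem 6.10]{KZ}). Their proof uses symmetrization, optimal
transportation on spheres, and the Jacobian formula for the transportation
mapping.
\item[2)] If $v''\ge1$ and $R\ge\sqrt{d+2}$, then $B_R$ is isoperimetric
(\cite[Corollary 6.8]{KZ}).
\end{itemize}

Figalli and Maggi \cite{FM} treated small balls for uniformly convex
potentials. The conjecture itself was proved by Chambers \cite{Ch}, through
a long analysis of the generating curve of a symmetrized minimizer.
McGillivray \cite{McG} gave another proof in the plane, which allows nonsmooth
potentials. More recently, Alexandrov-type theorems were obtained for certain
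subclasses of radial log-convex densities in \cite{BX}, \cite{JS}.

Our main purpose is a simple proof of \eqref{kz}. It is contained entirely in
Section~2, where we show that
$$
\mu^+(\partial A)\ge\tfrac13\,\mu^+(\partial B_R)
$$
under the same assumptions. The argument applies directly to Borel sets and
nonsmooth potentials. It needs no transportation, no symmetrization, and no
existence or regularity theory. Apart from calculus, it uses only the
Euclidean isoperimetric inequality, in its classical Sobolev form \cite{FF}:
\begin{equation}\label{sob}
\|u\|_{L^{d/(d-1)}(\lambda)}\le\kappa_d\int|\nabla u|\,dx,
\qquad u\in W^{1,1}(\R^d),\qquad
\kappa_d=\frac1{d\,\lambda(B_1)^{1/d}}.
\end{equation}
For $d=1$ the norm on the left is the supremum norm.

Sections 3--5 are a complement and are not needed for \eqref{kz}. There we
obtain the sharp constant $1$, and hence also 2) with no restriction on the
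radius. The result is essentially Chambers' theorem, and we start from the
same standard facts on minimizers as he does. His two tangent lemmas, whose
proofs take up most of \cite{Ch}, are replaced by a single monotone quantity.

\section{An estimate via the Sobolev inequality}

Since $3<\sqrt{1+\pi^2}$, the following theorem contains \eqref{kz}.

\begin{theorem}\label{main}
Let $d\ge1$ and $\mu=e^{v(r)}dx$ with $v$ convex and nondecreasing. Every
Borel set $A$ with $\mu(A)=\mu(B_R)$ satisfies
$$
\mu^+(\partial B_R)\le3\,\mu^+(\partial A).
$$
\end{theorem}

\begin{proof}
We may assume that $\mu^+(\partial A)<\infty$. Take $\varepsilon>0$ with
$\mu(A^\varepsilon)<\infty$ and set
$f=(1-\operatorname{dist}(\cdot,A)/\varepsilon)_+$. This function is
$1/\varepsilon$-Lipschitz, equals $1$ on $A$ and vanishes outside
$A^\varepsilon$. Hence $f\in L^1(\mu)$, $\nabla f=0$ almost everywhere outside
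$A^\varepsilon\setminus A$, and
\begin{equation}\label{D}
D:=\int|\nabla f|\,d\mu\le\frac{\mu(A^\varepsilon)-\mu(A)}{\varepsilon}.
\end{equation}
It suffices to prove that $\mu^+(\partial B_R)\le3D$.

\smallskip
{\bf 1) Comparison with the ball.} If $F$ is nondecreasing, then
$$
\int_AF(r)\,d\mu-\int_{B_R}F(r)\,d\mu
=\int(I_A-I_{B_R})\bigl(F(r)-F(R)\bigr)\,d\mu\ge0,
$$
because the last integrand is nonnegative. The choices $F=-1/\rho$ and $F=v'$
give
\begin{equation}\label{comp}
\lambda(A)\le\lambda(B_R),\qquad
\int_{B_R}v'\,d\mu\le\int_Av'\,d\mu\le\int fv'\,d\mu .
\end{equation}

\smallskip
{\bf 2) Integration by parts.} The function $m(r)=r^{d-1}\rho(r)$ satisfies
$v'm\le m'$. Therefore, along every ray from the origin,
$$
\int_0^Tfv'm\,dr\le\int_0^Tfm'\,dr
\le(fm)(T)+\int_0^T|\partial_rf|\,m\,dr.
$$
On almost every ray $fm$ is integrable, so $(fm)(T)\to0$ along some sequence
$T\to\infty$. Passing to the limit and integrating over the rays, we get
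\begin{equation}\label{ibp}
\int fv'\,d\mu\le D.
\end{equation}

\smallskip
{\bf 3) The Sobolev inequality for $f\rho$.} The function $f\rho$ is locally
Lipschitz and Lebesgue integrable. By \eqref{ibp},
$$
\int|\nabla(f\rho)|\,dx\le\int|\nabla f|\,d\mu+\int fv'\,d\mu\le2D.
$$
H\"older's inequality, \eqref{comp} and \eqref{sob} now yield
\begin{equation}\label{vol}
\mu(A)=\int_Af\rho\,dx
\le\lambda(A)^{1/d}\,\|f\rho\|_{L^{d/(d-1)}(\lambda)}
\le\lambda(B_R)^{1/d}\,\kappa_d\cdot2D=\frac{2R}{d}\,D.
\end{equation}

\smallskip
Finally, apply the divergence theorem in the ball, and then \eqref{vol},
\eqref{comp} and \eqref{ibp}:
\[
\mu^+(\partial B_R)=\frac1R\int_{B_R}\operatorname{div}(\rho x)\,dx
=\frac dR\,\mu(B_R)+\int_{B_R}\frac rR\,v'\,d\mu\le2D+D.\qedhere
\]
\end{proof}

\begin{remark}
Steps 1) and 2) are standard. Versions of them appear in \cite{K} and in
\cite[Lemmas 6.2 and 6.4]{KZ}, where they serve to estimate large sets. The
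identity for $\mu^+(\partial B_R)$ is also used in \cite{KZ}. The additional
observation is Step 3): when the Euclidean inequality is applied to $f\rho$,
the error caused by differentiating $\rho$ is exactly the integral bounded in
Step 2).
\end{remark}

\section{Existence, regularity and symmetry of minimizers}

We turn to the sharp constant.

\smallskip
{\bf Assumption:} in Sections 3 and 4, $d\ge2$ and $v$ is the restriction of
a smooth even function on $\R$ with $v''>0$.
\smallskip

For a set $E$ of locally finite perimeter, with reduced boundary
$\partial^*E$, put $P(E)=\int_{\partial^*E}\rho\,d\mathcal H^{d-1}$. A
minimizer is a set with the least value of $P$ among the sets of the same
finite positive $\mu$-measure. We modify it on a null set so that its boundary
is the support of its perimeter measure. We use the following general facts,
which are also collected in \cite[Section 2]{Ch}. None of them depends on
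log-convexity.

\begin{itemize}
\item[1)] For a smooth positive radial density increasing to infinity,
minimizers of every measure exist and are bounded
(\cite[Theorems 3.3 and 5.9]{MP}).
\item[2)] Spherical symmetrization replaces each $E\cap\partial B_r$ by the
cap of the same area centered at $re_1$. It preserves $\mu$ and does not
increase $P$ (\cite[Theorem 6.2]{MP}).
\item[3)] The boundary of a minimizer is a smooth hypersurface outside a
closed set of dimension at most $d-8$, which is empty for $d\le7$. It is
smooth near every point at which it lies on one side of a hyperplane through
that point (\cite[Section 3]{Mor}).
\item[4)] On the smooth part, $H+v'(r)\langle x/r,\nu\rangle$ equals a
constant $c$. Here $\nu$ is the outer normal and $H$ is the sum of the
principal curvatures, positive for balls (\cite[Section 3]{RCBM}).
\end{itemize}

Fix a spherically symmetrized minimizer $A$. Its boundary is invariant under
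the orthogonal maps fixing $e_1$. A point off the axis $\R e_1$ has an orbit
of dimension $d-2$, so $\partial A$ is smooth off the axis.

Let $r_0=\max_{\partial A}|x|$, so that $A\subset B_{r_0}$. Since the slices
of $A$ are caps, $r_0e_1\in\partial A$. By 3) the boundary is smooth at this
point, and there $\nu=e_1$ and $H\ge(d-1)/r_0$. Thus $c>v'(r_0)$, and on the
whole smooth part
\begin{equation}\label{Hpos}
H\ge c-v'(r_0)>0
\end{equation}
(compare \cite[Theorem 6.5]{MP}).

Consider the section of $\partial A$ by the half-plane
$\{x_1e_1+ye_2:y>0\}$. Parametrize its component issuing from $r_0e_1$ by
arclength $s\in(0,L)$, $L\le\infty$, and write it as
$$
r(\cos\theta,\sin\theta),\qquad 0<\theta<\pi,\qquad y=r\sin\theta .
$$
This embedded curve is bounded and relatively closed in the half-plane, so
$y\to0$ at both ends. As $I_A$ is nonincreasing in $\theta$, the component of
$\nu$ along $(-\sin\theta,\cos\theta)$ is nonnegative. Hence
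\begin{equation}\label{angles}
\nu=(\cos\varphi,\sin\varphi),\qquad\varphi=\theta+\alpha,\qquad
0\le\alpha\le\pi .
\end{equation}
The angles are smooth in $s$ and tend to $0$ as $s\to0$. The unit tangent is
$(-\sin\varphi,\cos\varphi)$.

Put $n=d-1$. We note that
\begin{equation}\label{ends}
u:=y^{n-1}\sin\varphi\to0\qquad\text{as $s\to0$ and as $s\to L$.}
\end{equation}
For $d\ge3$ this follows from $y\to0$. For $d=2$ the boundary is compact,
smooth and symmetric about the axis, so its normal on the axis is $\pm e_1$.

\section{A monotonicity formula for the generating curve}

A dot denotes $d/ds$, and $v'$, $v''$ are evaluated at $r(s)$. One has
$$
\dot r=-\sin\alpha,\qquad r\dot\theta=\cos\alpha,\qquad\dot y=\cos\varphi .
$$
The principal curvatures are $\dot\varphi$ and, with multiplicity $n-1$,
$k=\sin\varphi/y$. The latter is the curvature of the canonical circle of
\cite{Ch}, where $\dot\varphi$ and $k$ are also compared. Put
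$w=\dot\varphi-k$. Then $H=w+nk$, and fact 4) reads
\begin{equation}\label{ode}
w+nk+v'\cos\alpha=c .
\end{equation}
Differentiating $k$ and $\alpha=\varphi-\theta$, and using
$\sin\varphi-\sin\theta\cos\alpha=\cos\theta\sin\alpha$, we find
\begin{equation}\label{der}
\dot k=\frac{w\cos\varphi}{y},\qquad
\dot\alpha=w+\frac{\cos\theta\sin\alpha}{y}.
\end{equation}

\begin{lemma}\label{phi}
One has $0<\theta\le\varphi<\pi$ on $(0,L)$.
\end{lemma}

\begin{proof}
By \eqref{angles}, $0<\theta\le\varphi<2\pi$. Wherever $\varphi\ge\pi$ we have
$k\le0$, so $\dot\varphi=H-(n-1)k>0$ by \eqref{Hpos}. Suppose that
$\varphi(s_0)=\pi$. Then $\varphi$ increases strictly on $[s_0,L)$. It cannot
exceed $3\pi/2$, since $y$ would increase from then on, whereas $y\to0$. Hence
on $(s_0,L)$
$$
u<0,\qquad\dot u=y^{n-1}H\cos\varphi\le0 .
$$
This contradicts \eqref{ends}.
\end{proof}

Define
$$
b=\frac n{n+2},\qquad G=1-b+b\cos\alpha,\qquad
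W=c-nk-v'G_+,\qquad M=y^nW,
$$
where $G_+=\max(G,0)$. The constant $b$ is chosen so that $n(1-b)=2b$. The
function $M$ is locally Lipschitz on $(0,L)$.

\begin{lemma}\label{mono}
Let $p=b\,v'\sin\alpha\cdot I_{\{G>0\}}$. Almost everywhere on $(0,L)$,
\begin{equation}\label{M}
\dot M\ge pM+y^nv''G_+\sin\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Note that $y^{-n}\dot M=\dot W+nW\cos\varphi/y$. On the set $\{G>0\}$,
equations \eqref{ode} and \eqref{der} give
\begin{align*}
W&=w-(1-b)\,v'\,(1-\cos\alpha)\le w,\\
\dot W&=-\frac{nw\cos\varphi}{y}+v''G\sin\alpha
+b\,v'\sin\alpha\Bigl(w+\frac{\cos\theta\sin\alpha}{y}\Bigr).
\end{align*}
Since $n(1-b)=2b$ and $\sin^2\alpha=(1-\cos\alpha)(1+\cos\alpha)$, we obtain
$$
y^{-n}\dot M=pw+v''G\sin\alpha
+\frac{b\,v'\,(1-\cos\alpha)}{y}
\bigl[(1+\cos\alpha)\cos\theta-2\cos\varphi\bigr].
$$
As $\varphi=\theta+\alpha$, the expression in square brackets equals
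$$
(\cos\theta-\cos\varphi)+\sin\theta\sin\alpha,
$$
which is nonnegative by Lemma \ref{phi}. Together with $pw\ge pW$, this proves
\eqref{M} on $\{G>0\}$.

At almost every point of $\{G\le0\}$ both $G_+$ and its derivative vanish.
There $W=w+v'\cos\alpha$ and $\dot W=-nw\cos\varphi/y$, so
$$
y^{-n}\dot M=\frac{n\,v'\cos\alpha\cos\varphi}{y}.
$$
This is nonnegative, because $G\le0$ forces $\pi/2<\alpha<\varphi<\pi$. The
right-hand side of \eqref{M} is zero on this set.
\end{proof}

\begin{proposition}\label{smooth}
Under the Assumption, $P(E)\ge P(B_R)$ for every set $E$ of locally finite
perimeter with $\mu(B_R)\le\mu(E)<\infty$.
\end{proposition}

\begin{proof}
Take the minimizer $A$ of Section 3 with $\mu(A)=\mu(E)$. By \eqref{ends},
$$
M=y^n(c-v'G_+)-nu
$$
tends to $0$ at both ends of $(0,L)$. The function $p$ is bounded and
nonnegative. By \eqref{M}, $M\exp(-\int_0^sp)$ is nondecreasing, so $M\ge0$.
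Using \eqref{M} again, we get
$$
\dot M\ge y^nv''G_+\sin\alpha\ge0 .
$$
Hence $M\equiv0$. Since $v''>0$, the continuous function $G_+\sin\alpha$
vanishes identically, so $\alpha$ takes no value in $(0,\pi/2]$. But $\alpha$
is continuous and starts from $0$. Thus $\alpha\equiv0$, and the curve is the
half-circle $r=r_0$.

It follows that $\partial B_{r_0}\subset\partial A$. Moreover, $r_0\ge R$
because $A\subset B_{r_0}$. Therefore
$P(E)\ge P(A)\ge P(B_{r_0})\ge P(B_R)$.
\end{proof}

\section{The sharp inequality for general potentials}

It remains to drop the Assumption and return to Borel sets.

\begin{theorem}\label{sharp}
Under the hypotheses of Theorem \ref{main},
$\mu^+(\partial A)\ge\mu^+(\partial B_R)$.
\end{theorem}

\begin{proof}
Take $f$ and $D$ as in \eqref{D}. Since $\mu^+(\partial B_R)=P(B_R)$, it is
enough to show that $D\ge P(B_R)$.

Let $d\ge2$ and fix $R'\in(0,R)$. Choose $N$ so large that
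$\mu(A\cap B_N)>\mu(B_{R'})$, and put $g=f\cdot\min\{1,(N+1-r)_+\}$. By the
coarea formula there is $t\in(0,1)$ for which the bounded set $E=\{g>t\}$ has
finite perimeter and
$$
P(E)\le\int|\nabla g|\,d\mu\le D+\int_{r>N}f\,d\mu .
$$
This set contains $A\cap B_N$, so $\mu(E)>\mu(B_{R'})$.

Mollify the convex function $v(|\tau|)$, $\tau\in\R$, with a smooth even
nonnegative kernel of width $1/j$, and add $\tau^2/j$. The resulting
potentials $v_j$ satisfy the Assumption and converge to $v$ locally uniformly.
Let $\mu_j$ and $P_j$ be the corresponding measures and perimeters. For large
$j$ we have $\mu_j(E)>\mu_j(B_{R'})$, and so $P_j(E)\ge P_j(B_{R'})$ by
Proposition \ref{smooth}. Since $E$ is bounded, the limit $j\to\infty$ gives
$$
P(B_{R'})\le P(E)\le D+\int_{r>N}f\,d\mu .
$$
Now let $N\to\infty$ and then $R'\to R$.

Let $d=1$. The function $f$ is integrable and attains the value $1$, so
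$\int|f'|\,dx\ge2$. Integrate by parts as in Step 2) of Theorem \ref{main},
with $\rho-\rho(0)$ in place of $m$, and use \eqref{comp}:
$$
\int|f'|\,\bigl(\rho-\rho(0)\bigr)\,dx\ge\int fv'\,d\mu
\ge\int_{B_R}v'\,d\mu=2\rho(R)-2\rho(0).
$$
Hence $D\ge2\rho(R)=P(B_R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} J.~Bai, C.~Xia, An Alexandrov-type theorem in warped product
manifolds with radial density, arXiv:2608.08548.

\bibitem{Bor} C.~Borell, The Ornstein--Uhlenbeck velocity process in backward
time and isoperimetry, preprint 1986-03, Chalmers University of Technology.

\bibitem{Ch} G.~R.~Chambers, Proof of the log-convex density conjecture,
J. Eur. Math. Soc. 21 (2019), 2301--2332.

\bibitem{FF} H.~Federer, W.~H.~Fleming, Normal and integral currents,
Ann. of Math. 72 (1960), 458--520.

\bibitem{FM} A.~Figalli, F.~Maggi, On the isoperimetric problem for radial
log-convex densities, Calc. Var. Partial Differential Equations 48 (2013),
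447--489.

\bibitem{JS} F.~Johne, L.~Silini, Alexandrov theorem for constant weighted
mean curvature surfaces, arXiv:2608.05119.

\bibitem{K} A.~V.~Kolesnikov, On isoperimetric inequalities for log-convex
measures, arXiv:0805.1584.

\bibitem{KZ} A.~V.~Kolesnikov, R.~I.~Zhdanov, On isoperimetric sets of
radially symmetric measures, Contemp. Math. 545 (2011), 123--154;
arXiv:1002.1829.

\bibitem{McG} I.~McGillivray, An isoperimetric inequality in the plane with a
log-convex density, arXiv:1612.07052.

\bibitem{Mor} F.~Morgan, Regularity of isoperimetric hypersurfaces in
Riemannian manifolds, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem{MP} F.~Morgan, A.~Pratelli, Existence of isoperimetric regions in
$\R^n$ with density, Ann. Global Anal. Geom. 43 (2013), 331--365.

\bibitem{RCBM} C.~Rosales, A.~Ca\~nete, V.~Bayle, F.~Morgan, On the
isoperimetric problem in Euclidean space with density, Calc. Var. Partial
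Differential Equations 31 (2008), 27--46.

\end{thebibliography}

\end{document}
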